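\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tv}{\tau_{\Sigma,\cV}}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}

\begin{document}

\title{{\bf A short proof of the blow-up theorem for submanifolds in Heisenberg groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Magnani's blow-up theorem for $C^1$ submanifolds of the Heisenberg group, in every codimension and for every homogeneous distance. Near a transverse point, a linear projection maps the submanifold onto a vertical subspace, and it moves each point by a negligible fraction of its distance from the base point. The theorem follows by comparing two concentric balls. As applications, we recover the formula for the spherical Hausdorff measure of a submanifold and the coarea formula.
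\end{abstract}

\tableofcontents

\section{Introduction}

Measuring submanifolds is a basic problem of Geometric Measure Theory in stratified groups; see \cite{FS} and \cite{Gro} for the general setting. Already in the Heisenberg group $\Hn$, a $p$-dimensional submanifold $\Sigma$ typically has Hausdorff dimension $p+1$, because dilations act with weight two on the vertical direction. The local form of this phenomenon is described by a blow-up theorem of Magnani \cite[Theorem~1.1]{M1}. The purpose of this note is to give a simpler proof of it.

Fix a homogeneous distance $\rho$, with open balls $B_{x,r}$, and let $\vol_p$ be the Riemannian surface measure. A point of $\Sigma$ is transverse if the tangent space there is not horizontal. The vertical tangent $p$-vector $\tv$ and the metric factor $\theta^\rho_p$ are recalled in Section~\ref{basic}.

\begin{The}[Blow-up]\label{blow}
At every transverse point $x$ of a $p$-dimensional $C^1$ submanifold $\Sigma$ of an open subset of $\Hn$, we have
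\begin{equation}\label{limit}
\lim_{r\to0^+}\frac{\vol_p(\Sigma\cap B_{x,r})}{r^{p+1}}
=\frac{\theta_p^\rho\big(\tv(x)\big)}{|\tv(x)|}.
\end{equation}
\end{The}

The proof in \cite{M1} writes $\Sigma$ as a level set, rotates the horizontal frame, and computes the derivative of the implicit function by cofactors. It then rescales the parametrization and passes to the limit in the characteristic functions of the rescaled domains. To justify this limit one must also know that the domains stay bounded and that the unit sphere is negligible in the limit plane. The theorem was extended to other stratified groups in \cite{M3}, \cite{MV} and \cite{MTV}. The proof in \cite{MTV} uses an adapted graded basis and a weighted reparametrization, and so does the treatment of non-centered balls in \cite{M5} and \cite{CEM}.

Our proof needs none of these steps. Place $x$ at the origin and let $P$ be the orthogonal projection onto the subspace $L$ associated with $\tv(0)$. A few lines of compactness give $\rho(y,Py)=o(\rho(y,0))$ along $\Sigma$. Hence $P(\Sigma\cap B_{0,r})$ lies between the sections of $L$ by two balls of radii $(1\pm\ep)r$. The measure of these sections gives the numerator of \eqref{limit}, and the jacobian of $P$ gives the denominator. The only tools are the inverse function theorem and the change of variables formula. With small changes the argument also covers the transversal points of any stratified group; see Remark~\ref{general}.

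Some ingredients have clear precedents. The submanifold is already viewed as a graph over $L$ in \cite{M1}, where an estimate on the rescaled graphing function plays the role of our Lemma~\ref{key}. Squeezing between concentric balls is the classical way to show that a Euclidean submanifold has density one. Karmanova and Vodopyanov \cite{KV} measure smooth level sets in small sub-Riemannian balls through their tangent planes. What we add is the direct proof of the metric estimate, and its use in place of the limit of rescaled integrals.

The same estimate yields the two main applications of \cite{M1}. There they are normalized by the metric factor. Magnani later showed that one must use the \emph{spherical factor} of Definition~\ref{sphfac}, which can be larger \cite{M4}, and that the two agree when the unit ball is convex \cite{M5}. We state the results in this later form.

\begin{The}[Area formula]\label{area}
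Suppose that all $p$-dimensional vertical subspaces have the same spherical factor $\beta$, and set $\cS^{p+1}_{\Hn}=\beta\,\cS^{p+1}$. For every Borel subset $E$ of a $p$-dimensional $C^1$ submanifold $\Sigma$,
\[
\cS^{p+1}_{\Hn}(E)=\int_E|\tv|\,d\vol_p .
\]
\end{The}

\begin{The}[Coarea formula]\label{coarea}
Let $1\le k\le 2n$ and $p=2n+1-k$, and let $\cS^{p+1}_{\Hn}$ be as in Theorem~\ref{area}. If $A\subset\Hn$ and $u:A\to[0,+\infty]$ are measurable and $f:A\to\R^k$ is Lipschitz for the Riemannian distance, then
\[
\int_A u\,J_Hf\,dx=\int_{\R^k}\int_{f^{-1}(t)}u\,d\cS^{p+1}_{\Hn}\,dt .
\]
\end{The}

Section~\ref{basic} fixes the notation, and Section~\ref{secblow} contains the whole proof of Theorem~\ref{blow}. The two applications are derived in Sections~\ref{secarea} and~\ref{seccoarea}.

\section{Basic notions}\label{basic}

In exponential coordinates, $\Hn$ is the Euclidean space $\R^{2n+1}=H\oplus\R Z$, where $Z$ is the last vector of the standard basis and $H=Z^\perp$. We write $y=y'+y''$ with $y'\in H$ and $y''\in\R Z$. The product and the dilations are
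\[
x\cdot y=x+y+\sum_{j=1}^n(x_jy_{j+n}-x_{j+n}y_j)\,Z,
\qquad \delta_ry=ry'+r^2y''.
\]
Let $g$ be the left invariant Riemannian metric that is Euclidean at the origin. Left translations identify each tangent space isometrically with $H\oplus\R Z$, and the vectors of $H$ are called \emph{horizontal}. We denote by $\vol_p$ and $\cH^p$ the $p$-dimensional Hausdorff measures of $g$ and of the Euclidean metric. On $C^1$ submanifolds, which are always embedded, these are the usual surface measures.

A \emph{homogeneous distance} is a continuous left invariant distance $\rho$ such that $\rho(\delta_rx,\delta_ry)=r\rho(x,y)$. We put $\rho(y)=\rho(y,0)$ and $B_r=B_{0,r}$. Since $\rho$ is continuous and positive on the compact set $\{|y'|+|y''|^{1/2}=1\}$, homogeneity gives $\kappa\ge1$ with
\begin{equation}\label{box}
\kappa^{-1}\rho(y)\le|y'|+|y''|^{1/2}\le\kappa\,\rho(y).
\end{equation}
Thus $\{\rho=1\}$ is compact, and the balls $B_r$ form a basis of bounded neighborhoods of $0$.

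A linear subspace $L$ is \emph{vertical} if it contains $Z$. If $\dim L=p$, then $\delta_r$ maps $L$ onto itself with determinant $r^{p+1}$, so
\begin{equation}\label{scale}
\cH^p(L\cap B_r)=r^{p+1}\,\cH^p(L\cap B_1).
\end{equation}

\begin{Def}[Vertical tangent $p$-vector]{\rm
Let $\tau$ be the wedge product of an orthonormal basis of $T_x\Sigma$. Write $\tau=\xi+\zeta\wedge Z$ with $\xi\in\Lambda_pH$ and $\zeta\in\Lambda_{p-1}H$. We set $\tv(x)=\zeta\wedge Z$, which is defined up to sign. The point $x$ is \emph{characteristic} if $T_x\Sigma\subset H$, and \emph{transverse} otherwise.
}\end{Def}

\begin{Def}[Metric factor]{\rm
For a nonzero simple $p$-vector $\tau=\zeta\wedge Z$, with associated subspace $L=\{v: v\wedge\tau=0\}$, we set $\theta^\rho_p(\tau)=\cH^p(L\cap B_1)$.
}\end{Def}

\section{Blow-up at transverse points}\label{secblow}

Both sides of \eqref{limit} are invariant under left translations, so we take $x=0$. Set
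\[
T=T_0\Sigma,\qquad L=(T\cap H)\oplus\R Z,
\]
and let $P$ be the orthogonal projection onto $L$. It preserves $H$ and fixes $Z$, so it commutes with the dilations.

\begin{Lem}\label{key}
As $y\to0$ in $\Sigma$, we have $\rho(y,Py)=o\big(\rho(y)\big)$.
\end{Lem}

\noindent{\sc Proof.}
Let $y_j\to0$ in $\Sigma\setminus\{0\}$, and write $y_j=\delta_{r_j}z_j$ with $r_j=\rho(y_j)$ and $\rho(z_j)=1$. It suffices to prove the claim along a subsequence, so we may assume that $z_j\to z$. Then
\[
y_j/r_j=z_j'+r_jz_j''\longrightarrow z'.
\]
The Euclidean distance from $y_j$ to $T$ is $o(|y_j|)$, so this limit belongs to $T$. Hence $z'\in T\cap H$, that is, $Pz=z$. Therefore
\[
\rho(y_j,Py_j)/r_j=\rho(z_j,Pz_j)\longrightarrow\rho(z,z)=0.\qquad\Box
\]

\medskip
\noindent{\em Proof of Theorem~\ref{blow}.}
By transversality, $T$ has an orthonormal basis $e_1,\dots,e_{p-1},\,v+cZ$, where $e_i\in H$, $v\in H$ and $c>0$. Thus
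\[
\tv(0)=\pm c\,e_1\wedge\dots\wedge e_{p-1}\wedge Z
\]
has norm $c$ and associated subspace $L$. Let $\theta=\cH^p(L\cap B_1)$ be its metric factor. Since $v\perp L$, the projection $P$ sends our basis to $e_1,\dots,e_{p-1},cZ$. So the map $P|_\Sigma$, from $(\Sigma,g)$ to the Euclidean space $L$, has jacobian $c$ at the origin.

Fix $0<\ep<1$. By the inverse function theorem, $P$ maps a neighborhood $U$ of $0$ in $\Sigma$ diffeomorphically onto a neighborhood of $0$ in $L$. Shrink $U$ so that on it the jacobian lies between $(1-\ep)c$ and $(1+\ep)c$ and, by Lemma~\ref{key}, $\rho(y,Py)\le\ep\rho(y)$. Then
\begin{equation}\label{norms}
(1-\ep)\rho(y)\le\rho(Py)\le(1+\ep)\rho(y)\qquad\text{for all }y\in U.
\end{equation}
For small $r$ we have $\Sigma\cap B_r\subset U$ and $L\cap B_r\subset P(U)$, so \eqref{norms} gives
\[
L\cap B_{(1-\ep)r}\ \subset\ P(\Sigma\cap B_r)\ \subset\ L\cap B_{(1+\ep)r}.
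\]
Taking measures, by \eqref{scale} and the change of variables formula we obtain
\[
\frac{(1-\ep)^{p+1}}{1+\ep}\,\frac{\theta}{c}
\ \le\ \frac{\vol_p(\Sigma\cap B_r)}{r^{p+1}}\ \le\
\frac{(1+\ep)^{p+1}}{1-\ep}\,\frac{\theta}{c}.
\]
Letting $r\to0^+$ and then $\ep\to0^+$ proves \eqref{limit}. $\Box$

\begin{Rem}[Stratified groups]\label{general}{\rm
The argument is not special to $\Hn$. Consider a stratified group $H_1\oplus\dots\oplus H_\iota$ with orthogonal layers, and write $y=y^1+\dots+y^\iota$. The origin is transversal in the sense of \cite{MTV} when, for some $\ell$, the space $T$ projects onto $H_{>\ell}=\bigoplus_{i>\ell}H_i$ and meets $\bigoplus_{i<\ell}H_i$ trivially. Put
\[
S=\{v^\ell: v\in T,\ v^i=0\text{ for }i>\ell\},\qquad L=S\oplus H_{>\ell}.
\]
The orthogonal projection $P$ onto $L$ commutes with dilations and maps $T$ isomorphically onto $L$. It sends the unit tangent $p$-vector to its component of top degree, whose norm is therefore the jacobian of $P|_T$.

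In the proof of Lemma~\ref{key} we now have $|y_j|=O(|Py_j|)=O(r_j^\ell)$. So, along a subsequence, $y_j/r_j^\ell=\sum_i r_j^{i-\ell}z_j^i$ converges to some $v\in T$. This forces $z^i=0$ for $i<\ell$, $v^i=0$ for $i>\ell$, and $z^\ell=v^\ell\in S$. Again $Pz=z$. The rest of the proof is unchanged, with $r^{p+1}$ replaced by $\det(\delta_r|_L)$. This gives the density formula of \cite[Theorem~1.1]{MTV} for the graded metric.
}\end{Rem}

\section{Spherical measure of submanifolds}\label{secarea}

Let $D_{w,r}$ denote the closed ball of center $w$ and radius $r$. We normalize the spherical measure by radii:
\[
\cS^{p+1}(E)=\sup_{\ep>0}\,\inf\Big\{\sum_j r_j^{p+1}: E\subset\bigcup_jD_{w_j,r_j},\ r_j\le\ep\Big\}.
\]
We call $\sum_j r_j^{p+1}$ the \emph{cost} of the covering.

\begin{Def}[Spherical factor]\label{sphfac}{\rm
For a $p$-dimensional vertical subspace $L$, we set $\beta(L)=\sup_w\cH^p(L\cap B_{w,1})$.
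}\end{Def}

The subspace $L$ is a subgroup, and its left translations preserve $\cH^p$ on $L$, being affine maps of determinant one. So the supremum may be restricted to balls containing $0$. In particular $0<\beta(L)<\infty$.

We use the following case of Federer's density theorems \cite[2.10.17(2), 2.10.18(1)]{Fed}; see \cite{M4} and \cite{JNV} for this formulation.

\begin{The}\label{fed}
Let $\mu$ be a finite Borel measure on $\Hn$, let $E$ be a Borel set and let $0<\beta<\infty$. Suppose that
\[
\Theta(\mu,x):=\limsup_{r\to0^+}\ \sup_{\rho(w,x)\le r}\frac{\mu(D_{w,r})}{r^{p+1}}=\beta
\qquad\text{for all }x\in E.
\]
Then $\mu(E)=\beta\,\cS^{p+1}(E)$.
\end{The}

The next lemma is known; see \cite{BRS} for comparisons like (i), and \cite{Bal} and \cite{M2} for (ii). We include a proof by the usual covering with stacks of boxes.

\begin{Lem}\label{null}
The measure $\cS^{p+1}$ vanishes on {\rm(i)} every $\vol_p$-null subset of $\Hn$, and {\rm(ii)} the characteristic set of every $p$-dimensional $C^1$ submanifold $\Sigma$.
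\end{Lem}

\noindent{\sc Proof.}
For $s,\eta>0$, the set $x\cdot\{|y'|\le s,\ |y''|\le\eta s\}$ is covered by at most $\eta/s+1$ left translates of $\{|y'|\le s,\ |y''|\le s^2\}$. By \eqref{box}, it is therefore covered by balls of radius $2\kappa s$ at cost at most
\begin{equation}\label{cost}
(2\kappa)^{p+1}(\eta+s)\,s^p.
\end{equation}
A set of small Riemannian diameter $d$ containing $x$ lies in $x\cdot\{|y|\le2d\}$. So \eqref{cost}, with $\eta=1$ and $s=2d$, gives (i).

For (ii), let $\Phi$ be a local parametrization of $\Sigma$, and let $K\subset\R^p$ be a compact set that $\Phi$ maps to characteristic points. Countably many such sets $\Phi(K)$ cover the characteristic set. The map $G(a,b)=\Phi(a)^{-1}\cdot\Phi(b)$ is $C^1$, with $G(a,a)=0$, and $\partial_bG(a,a)$ takes values in $H$ when $a\in K$. Hence the horizontal and vertical components of $G(a,b)$ are $O(s)$ and $o(s)$, uniformly for $a\in K$ and $|b-a|\le s$. Cover $K$ by $O(s^{-p})$ Euclidean balls of radius $s$ centered in $K$. By \eqref{cost}, the image of each can be covered at cost $o(s^p)$. Letting $s\to0^+$ gives $\cS^{p+1}(\Phi(K))=0$. $\Box$

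\medskip
\noindent{\em Proof of Theorem~\ref{area}.}
The statement is local, so we may assume that $\vol_p(\Sigma)<\infty$. Let $\mu$ be the measure $|\tv|\,\vol_p$ on $\Sigma$. Both $\mu$ and $\cS^{p+1}$ vanish on the characteristic set. By Theorem~\ref{fed}, it remains to show that $\Theta(\mu,x)=\beta$ at each transverse point $x$.

Take $x=0$ and $\ep<1/3$, and keep the notation of Section~\ref{secblow}. Let $r$ be so small that $\Sigma\cap B_{3r}\subset U$ and $L\cap B_{3r}\subset P(U)$, and let $\rho(w)\le r$. If $y\in U$ and either $y$ or $Py$ lies in $D_{w,r}$, then $\rho(y)<3r$ by \eqref{norms}, so $\rho(y,Py)<3\ep r$. Thus
\[
L\cap B_{w,(1-3\ep)r}\ \subset\ P(\Sigma\cap D_{w,r})\ \subset\ L\cap B_{w,(1+3\ep)r}.
\]
By scaling and the observation after Definition~\ref{sphfac}, it follows that
\[
(1-3\ep)^{p+1}\beta\ \le\ \sup_{\rho(w)\le r}\frac{\cH^p\big(P(\Sigma\cap D_{w,r})\big)}{r^{p+1}}\ \le\ (1+3\ep)^{p+1}\beta .
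\]
Finally, $|\tv|$ and the jacobian of $P|_\Sigma$ are continuous and both equal $c>0$ at the origin. Hence $\mu(D_{w,r})=(1+o(1))\,\cH^p\big(P(\Sigma\cap D_{w,r})\big)$ as $r\to0^+$, uniformly for $\rho(w)\le r$. Since $\ep$ is arbitrary, $\Theta(\mu,0)=\beta$. $\Box$

\section{Coarea formula}\label{seccoarea}

If $a_1,\dots,a_k$ are the Riemannian gradients of the components of $f$ at a point, the Riemannian and horizontal jacobians there are
\[
J_gf=|a_1\wedge\dots\wedge a_k|,\qquad J_Hf=|a_1'\wedge\dots\wedge a_k'|\le J_gf .
\]
As in \cite{M1}, we reduce Theorem~\ref{coarea} to the Riemannian coarea formula \cite[\S13.4]{BZ}. It states that, for Lipschitz $f:\Hn\to\R^k$ and measurable $h\ge0$,
\begin{equation}\label{riem}
\int_{\Hn}h\,J_gf\,dx=\int_{\R^k}\int_{f^{-1}(t)}h\,d\vol_p\,dt .
\end{equation}
Here $dx$ is the Riemannian volume, which equals Lebesgue measure. The link between the two formulas is the following identity from \cite{M1}.

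\begin{Lem}\label{jac}
On a level set $\Sigma$ of a $C^1$ submersion $f$, we have $|\tv|=J_Hf/J_gf$.
\end{Lem}

\noindent{\sc Proof.}
Let $T=T_x\Sigma$. The basis used in the proof of Theorem~\ref{blow} shows that $|\tv(x)|$ is the length of the projection of $Z$ onto $T$. At characteristic points both are zero. The ratio $J_Hf/J_gf$ does not change if $a_1,\dots,a_k$ is replaced by another basis of $T^\perp$. Choose an orthonormal one with $a_1,\dots,a_{k-1}\in H$. The square of the ratio is then $|a_k'|^2=1-\langle a_k,Z\rangle^2$, which is the squared length of the same projection. $\Box$

\medskip
\noindent{\em Proof of Theorem~\ref{coarea}.}
Extend $f$ to a Lipschitz map on $\Hn$, and extend $u$ by zero. A locally Lipschitz map agrees with a $C^1$ map outside a set of arbitrarily small measure \cite[3.1.16]{Fed}. So there are $C^1$ maps $f_i$ and disjoint Borel sets $E_i\subset\{J_gf>0\}$ such that $E=\bigcup_iE_i$ covers almost all of $\{J_gf>0\}$, and $f=f_i$ and $df=df_i$ on $E_i$. Removing a null set, we may assume that $u$ is Borel on $E$.

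Apply \eqref{riem} to the characteristic function of $\Hn\setminus E$. For almost every $t$, the set $f^{-1}(t)\setminus E$ is then $\vol_p$-null, hence $\cS^{p+1}$-null by Lemma~\ref{null}. Each set $f^{-1}(t)\cap E_i$ lies in the $C^1$ submanifold $\{f_i=t,\ J_gf_i>0\}$. Theorem~\ref{area} and Lemma~\ref{jac} therefore give
\[
\int_{f^{-1}(t)}u\,d\cS^{p+1}_{\Hn}=\int_{f^{-1}(t)\cap E}u\,\frac{J_Hf}{J_gf}\,d\vol_p
\qquad\text{for almost every }t.
\]
By \eqref{riem}, the integral of the right side in $t$ is $\int_Eu\,J_Hf\,dx$. This equals $\int_Au\,J_Hf\,dx$, because $J_Hf=0$ almost everywhere outside $E$. $\Box$

\end{document}
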